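\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\ul}{\underline}
\newcommand{\q}{/\!/}
\newenvironment{pf}{\noindent\textit{Proof:} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\textbf{Galois theory of Segal topoi\\ from their homotopy categories}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To\"en and Vezzosi identified the maps between two spaces with the geometric morphisms between their Segal topoi of locally constant stacks. We show that this Galois correspondence needs neither higher coherences nor left exactness. For any space $Y$ and any Segal topos $T$, every left adjoint between the \textit{ordinary} categories $\Ho(\Loc(Y))$ and $\Ho(T)$ is uniquely a sum of two functors. One factors through covering spaces. The other is induced by a colimit preserving morphism of Segal categories, unique up to equivalence.

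As applications, we describe the geometric morphisms $T\to\Loc(Y)$ by ordinary adjunctions, and we recover from $\Ho(T)$ the Artin--Mazur pro-homotopy type and the moduli space of objects of an arbitrary Segal topos $T$. We also show that $\Loc(Y)$ cannot be replaced by an arbitrary Segal topos.
\end{abstract}

\textsf{MSC-class:} 18N60; 18F10; 55U35; 55P55.

\tableofcontents

\section{Introduction}

Let $\Loc(X)$ be the Segal topos of locally constant stacks on a CW complex $X$. The reconstruction theorem of To\"en and Vezzosi \cite[Theorem 5.2.1]{TV} says that the geometric morphisms $\Loc(X)\to\Loc(Y)$ form a Segal groupoid equivalent to $\Map(X,Y)$. More generally, the geometric morphisms $T\to\Loc(Y)$ are classified by the space $\mathbb{H}(T,Y)$ of global sections of the constant object $\ul Y$ of $T$ \cite[Lemma 5.3.1]{TV}. In these statements an inverse image is a left exact morphism of Segal categories, so it comes with infinitely many coherent homotopies. We prove that a bare adjunction between homotopy categories is enough to produce them.

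\medskip
\textbf{Left adjoints between homotopy categories.} We identify $\Loc(Y)$ with $\Top/Y$ (see \cite[\S 5.3]{TV}) and write $|Z|$ for the total space of an object $Z$. A morphism $f:A\to\ul Y$ in $T$ defines a left adjoint
$$I_f:\Ho(\Loc(Y))\longrightarrow\Ho(T),\qquad I_f(Z)=A\times_{\ul Y}\ul{|Z|}.$$
By descent, $T/\ul Y$ is equivalent to the Segal category of diagrams $Y\to T$, hence to that of colimit preserving morphisms $\Loc(Y)\to T$. The $I_f$ are exactly the functors induced by such morphisms.

There are other left adjoints, such as $Z\mapsto\pi_0(Z_y)$ when $T=\Top$. We call a left adjoint \textit{discrete} if its right adjoint takes values in covering spaces of $Y$. Equivalently, it factors through the fibrewise $\pi_0$, so that it only sees locally constant sheaves of sets. Our main result is that nothing else occurs.

\medskip
\noindent\textbf{Theorem} (Theorem \ref{main})\textbf{.} \textit{Let $Y$ be a space and $T$ a Segal topos. Every left adjoint $\Ho(\Loc(Y))\to\Ho(T)$ is, in a unique way, the sum of a discrete left adjoint and of a functor isomorphic to some $I_f$. The natural isomorphisms $I_f\simeq I_{f'}$ correspond bijectively to the isomorphisms $f\simeq f'$ in $\Ho(T/\ul Y)$.}

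\medskip
No compatibility with products, mapping spaces or homotopy colimits is assumed, and $T$ need not have points or be $t$-complete.

\medskip
\textbf{The Galois correspondence.} It follows that the left adjoints which preserve the final object and have no discrete summand form a groupoid equivalent to the fundamental groupoid of $\mathbb{H}(T,Y)$ (Corollary \ref{cgal}). In particular, for $X$ connected, a left adjoint $\Ho(\Loc(Y))\to\Ho(\Loc(X))$ preserving the final object is either discrete or the pullback along a map $X\to Y$, unique up to homotopy.

\medskip
\textbf{Arbitrary Segal topoi.} Applying the theorem for all $Y$, we show that the ordinary category $\Ho(T)$ determines the maximal Segal groupoid of $T$, as well as the endofunctor of $\Ho(\Top)$ induced by the homotopy shape of $T$ (Corollary \ref{cshape}). One would like the theorem itself to hold with any Segal topos in place of $\Loc(Y)$. This is false, already for pre-stacks on a linearly ordered set (Proposition \ref{pcounter}).

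\medskip
\textbf{The method.} A right adjoint on homotopy categories preserves products and weak pullbacks. We show that this forces it to preserve the monodromy of wreath products, and hence forces its left adjoint to respect covering spaces. The Kan--Thurston theorem then reduces every homotopy type to a discrete group, by a colimit which exists in the homotopy category.

\bigskip
\noindent\textbf{Related works.} The theorem of \cite{TV} extends \cite{To}. It has been developed by Shulman \cite{Sh}, Lurie \cite[\S\S 6.3.5, 7.1.6]{Lu} and Hoyois \cite{Ho}, always for functors which are homotopy coherent. The description of colimit preserving morphisms out of $\Top/Y$ is known for model categories \cite{Du}, for $\infty$-categories \cite[Theorem 5.1.5.6]{Lu} and for derivators \cite{He,Ci}. A derivator retains the homotopy categories of diagrams of all shapes, whereas we retain a single category. Nguyen, Raptis and Schrade \cite{NRS} detect adjoints on homotopy categories, for a functor already given on $\infty$-categories. Our theorem is an unstable analog of the Eilenberg--Watts theorem \cite{Ei,Wa}. It is also close in spirit to Schwede's rigidity theorem \cite{Sc}, which concerns exact equivalences of triangulated categories.

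Lemma \ref{ldisc} is an argument of the kind studied by Taylor \cite{Ta}. Subgroups with trivial centralizer are a familiar way to rigidify maps of classifying spaces; compare \cite{Pr}.

\bigskip
\noindent\textbf{Notations and conventions.} We treat Segal categories as $\infty$-categories and use the basic theory of \cite{Lu}. As in \cite[\S 5.3]{TV}, Segal topoi are presentable, so they are the $\infty$-topoi of \cite{Lu}. A \textit{cover} is an effective epimorphism. The constant object of $T$ with value $K$ is $\ul K$.

We put $\cH=\Ho(\Top)$. Its morphisms are free homotopy classes. Morphism sets in homotopy categories are written $[V,W]$, and equalities of morphisms are meant there. Fibres and fibre products are homotopy fibres and homotopy fibre products. Connected spaces are non-empty.

\section{Acyclic and rigid morphisms}

\subsection{Acyclic morphisms}

A morphism $e:V\to V'$ in a cocomplete Segal category is \textit{acyclic} if $\Map(V',W)\to\Map(V,W)$ is an inclusion of connected components for all $W$. Equivalently, its codiagonal is an equivalence. The following properties are formal.
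\begin{itemize}
\item[(A1)] Acyclic morphisms are stable under sums, composition, cobase change and colimit preserving morphisms. If $e$ and $e'e$ are acyclic, so is $e'$.
\item[(A2)] A homotopy pushout along an acyclic morphism is a pushout in the homotopy category.
\item[(A3)] A morphism $V\to W_1\times_W W_2$ factors through $e$ as soon as its two components do. In a slice, acyclicity of $e$ and factorization through $e$ are both tested on underlying morphisms.
\end{itemize}
A map of spaces is acyclic if and only if its fibres have the integral homology of a point. In that case, for $V$ connected, a map out of $V$ factors through $e$ if and only if it kills $\ker\pi_1(e)$ (see \cite{HH,Ra}). By the Kan--Thurston theorem \cite{KT}, every connected space receives an acyclic map from some $BG$, with $G$ a discrete group.

\begin{df}
A \emph{presentation} of a connected space $K$ is an acyclic map $t:BG\to K$ such that $\ker\pi_1(t)$ is non-trivial and has trivial centralizer in $G$.
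\end{df}

Presentations exist. Take an acyclic map $BG_0\to K$ and a non-trivial acyclic group $E$, such as Higman's group \cite{DV}, and compose with the acyclic map $B(G_0*E*E)\to BG_0$. The centralizer of a non-trivial free factor lies in that factor, so the kernel has trivial centralizer.

Let $\mathcal A\subset\cH$ be the full subcategory of the spaces $BG$ with $G$ non-trivial and centerless.

\begin{lem}\label{lext}
Let $L,L':\cH\to\mathcal C$ be functors to a category, with $L$ a left adjoint. Every natural transformation $\alpha:L|_{\mathcal A}\to L'|_{\mathcal A}$ extends uniquely to $\cH$. If $\alpha$ is invertible and $L'$ is a left adjoint, the extension is invertible.
\end{lem}

\begin{pf}
Let $t:BG\to K$ be a presentation, and map a non-abelian free group $F$ onto $\ker\pi_1(t)$. Then $t$ is the coequalizer in $\cH$ of $BF\to BG$ and the constant map. As $L$ preserves it, there is a unique $\alpha_K$ with $\alpha_K L(t)=L'(t)\alpha_{BG}$.

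Let $g:K\to K'$ be a map and $t':BG'\to K'$ a presentation. Choose a presentation $BG''\to BG\times_{K'}BG'$. The composite $e:BG''\to K$ is acyclic, so $L(e)$ is an epimorphism. The morphisms $\alpha_{K'}L(g)$ and $L'(g)\alpha_K$ agree after composition with $L(e)$, hence are equal. This proves naturality and independence of $t$. We extend to all spaces by sums. For the last assertion, extend $\alpha^{-1}$ too.
\end{pf}

\subsection{Rigid morphisms and torsors}

A morphism $V\to W$ is \textit{rigid} if its component in $\Map(V,W)$ is contractible. For instance, $B\varphi:BG\to BG'$ is rigid when $\varphi(G)$ has trivial centralizer. We shall use two consequences of the definition.
\begin{itemize}
\item[(R1)] Two classes $V\to W_1$, $V\to W_2$ with the same rigid image in $[V,W]$ come from a unique class $V\to W_1\times_W W_2$.
\item[(R2)] Let $Z,Z'$ be spaces over a connected space $Y$. A rigid map of fibres $Z_y\to Z'_y$ which commutes in $\cH$ with the monodromy extends to a unique morphism of $\Ho(\Top/Y)$.
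\end{itemize}
For (R2), note that the given component spans a subfibration, with contractible fibres, of the fibrewise mapping space.

If a discrete group $H$ acts on $F\in T$, we write $F\q H$ for the homotopy quotient. The morphism $F\to F\q H$ is the $H$-torsor classified by $F\q H\to\ul{BH}$. Therefore:
\begin{itemize}
\item[(T1)] A morphism $V\to F\q H$ lifts to $F$ if and only if its image in $[V,\ul{BH}]$ is null.
\item[(T2)] Two morphisms $V\to F$ agree in $F\q H$ if and only if they differ by an element of the group $H(V):=[V,\ul H]$.
\end{itemize}
We let $H$ act on a power $W^H$ by translation of the coordinates. For an $H$-torsor $U\to V$, the space of lifts of $V\to\ul{BH}$ to $W^H\q H$ is $\Map(U,W)$. We need the following variant of this form of Shapiro's lemma.

\begin{lem}\label{lshap}
Consider a fibration over $BG$ with fibre $M^G$. Suppose that each $g\in G$ acts in $\cH$ by translation by $g$, composed with a self-equivalence of each coordinate. Then evaluation at the coordinate $1$ of the fibre is an equivalence from the space of sections to $M$.
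\end{lem}

\begin{pf}
The projection $M^G\to M$ is adjoint to a $G$-map from the fibre to the $G$-space coinduced from $M$. Its coordinates are the composites of the projection with the actions of the elements of $G$, so it is an equivalence. Take homotopy fixed points.
\end{pf}

\section{Left adjoints on the homotopy category of spaces}

In this section $L:\cH\to\Ho(T)$ is a functor with right adjoint $R$, and $A=L(*)$. We have $\pi_0RW=[A,W]$, and we write $R_wW$ for the component of $w:A\to W$.

\subsection{Summands}

\begin{lem}\label{ldisc}
For every set $S$ the space $R\ul S$ is discrete. Hence $[LK,\ul S]=[A,\ul S]$ for $K$ connected.
\end{lem}

\begin{pf}
Since $R$ preserves products, $R\ul{\mathbb F_2}$ is a Boolean ring in $\cH$. On the component of zero, the multiplication is null on both axes and is the identity on the diagonal. So the homotopy groups of this component vanish. The other components are its translates. In general $\ul S\to\prod_S\ul{\mathbb F_2}$ is a monomorphism in $\Ho(T)$. Thus $R\ul S$ has a monomorphism in $\cH$ to a discrete space, and the identity of each of its components is null.
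\end{pf}

A decomposition $A=\coprod_sA_s$ gives a decomposition $L=\coprod_sL_s$, by taking preimages under $LK\to A$. Each $L_s$ has a right adjoint: $R_sW$ is the union of the components of $R(W\amalg 1)$ lying over the characteristic map $A\to 1\amalg 1$ of $A_s$. We have $R=\prod_sR_s$.

The summand $A_s$ is \textit{discrete} if $L_s$ is, that is, if $L_sK\simeq A_s$ for all connected $K$. Discreteness passes to smaller summands and to disjoint unions. For a group $H$, let $D(H)\subset H(A)$ be the normal subgroup of the elements equal to $1$ outside a discrete summand. We put
$$Q(H)=H(A)/D(H),\qquad \sB(H)=R_0\ul{BH},$$
where $0$ is the null morphism.

\subsection{Monodromy}

An \textit{anchored} $H$-object is an $H$-object $F$ of $T$ with an equivariant morphism $w:A\to F$, the action on $A$ being trivial. Let $F^\natural$ and $(F\q H)^\natural$ be the components of $RF$ and $R(F\q H)$ determined by $w$. We get maps of connected spaces
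$$F^\natural\stackrel{\iota}{\longrightarrow}(F\q H)^\natural\stackrel{p}{\longrightarrow}\sB(H).$$
The morphism $A\times\ul{BH}\to F\q H$ and the point $\mathrm{id}_A$ of $RA$ give a section of $p$.

The group $H(A)=R\ul H$ acts on $RF$ in $\cH$. An element with value $s$ on $A_s$ acts on the factor $R_sF$ by $R_s(s)$. This action fixes the class of $w$ and induces an action of $Q(H)$ on $F^\natural$. By adjunction, (T1) and (T2) give the following for every connected $K$.
\begin{itemize}
\item[(a)] A map $K\to(F\q H)^\natural$ factors through $\iota$ if and only if its composite with $p$ is null.
\item[(b)] Two maps $K\to F^\natural$ have the same composite with $\iota$ if and only if they differ by an element of $Q(H)$.
\end{itemize}
Let $j:\Phi\to(F\q H)^\natural$ be the fibre of $p$. A \textit{framing} is a morphism $i:F^\natural\to\Phi$ of $\cH$ with $ji=\iota$.

\begin{lem}\label{lframe}
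Framings exist and are isomorphisms. They form a single orbit under $Q(H)$.
\end{lem}

\begin{pf}
They exist because $p\iota$ is null. As $p$ has a section, $\Phi$ is connected and $j_*$ identifies $\pi_n\Phi$ with $\ker p_*$. By (a) there is $r:\Phi\to F^\natural$ with $\iota r=j$. Then $jir=j$, so $(ir)_*$ is the action on $\ker p_*$ of an element of $\pi_1((F\q H)^\natural)$. Hence $i_*$ is surjective. By (b), a sphere in $F^\natural$ killed by $\iota$ is null, so $i_*$ is injective. The last assertion is (b) for $K=F^\natural$.
\end{pf}

Call $F$ \textit{faithful} if $Q(H)$ acts faithfully on $F^\natural$. To construct such an object, choose for each non-discrete summand $A'$ a morphism $A'\to W$ whose component, for the right adjoint attached to $A'$, is not contractible. Extend it to $A\to W\amalg 1$, and let $z:A\to M$ be the product of all these morphisms. Anchor $M^H$ diagonally. If $h\in H(A)$ is not in $D(H)$, it has a value $s\ne1$ on a non-discrete summand $A_s$. It then translates by $s$ the non-contractible factors of $((R_s)_zM)^H$. Thus:
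\begin{itemize}
\item[(c)] No non-trivial element of $Q(H)$ acts on the homotopy groups of $(M^H)^\natural$ as an element of $\pi_1((M^H)^\natural)$ does.
\end{itemize}
In particular $M^H$ is faithful, and so is its product with any anchored $H$-object.

\begin{lem}\label{lrho}
There is a unique morphism $\rho_H:\sB(H)\to BQ(H)$ in $\cH$ such that every anchored $H$-object has a framing under which the monodromy of each $\nu\in\pi_1\sB(H)$ is the action of $\rho_H(\nu)$. It is natural in $H$ and surjective on $\pi_1$.
\end{lem}

\begin{pf}
The monodromy $m(\nu)$ on $\Phi$ satisfies $jm(\nu)=j$, so it permutes the framings. If $F$ is faithful, these form a $Q(H)$-torsor. A framing $i$ then defines a homomorphism $\rho_F$ by $m(\nu)i=i\rho_F(\nu)$, and changing $i$ conjugates $\rho_F$. This gives uniqueness. We let $\rho_H$ be the class obtained from $M^H$.

Let $\varphi:H\to H'$ be a homomorphism, and $f:F\to F'$ a $\varphi$-equivariant morphism of anchored objects. Assume that $F$ is faithful and that $f^\natural$ is a split epimorphism. Choose a pointed representative of $\sB(\varphi)$, and a homotopy for the square relating $p$ and $p'$. We get a map of fibres $u:\Phi\to\Phi'$ with $um(\nu)=m'(\varphi_*\nu)u$. As $j'ui=\iota'f^\natural$, property (b) gives a framing $i'$ with $ui=i'f^\natural$. Hence
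$$i'^{-1}m'(\varphi_*\nu)\,i'\,f^\natural=f^\natural\rho_F(\nu)=Q(\varphi)(\rho_F(\nu))\,f^\natural,$$
and we may cancel $f^\natural$. Apply this to the two projections of $F=M^H\times F'$. The first shows that $\rho_F$ is conjugate to $\rho_H$. The second gives the required framing of any $F'$ when $\varphi=\mathrm{id}$, and gives naturality when $F'=M^{H'}$.

Finally let $F=M^H$ and $h\in Q(H)$. Since $\iota h=\iota$ and $\iota_*$ is injective, $h$ acts on homotopy groups as some $\gamma\in\pi_1((F\q H)^\natural)$ does. Up to the action of $\pi_1F^\natural$, this is the monodromy of $p_*\gamma$. By (c), $h=\rho_H(p_*\gamma)$.
\end{pf}

\begin{prop}\label{prho}
The morphism $\rho_H:\sB(H)\to BQ(H)$ is an isomorphism.
\end{prop}

\begin{pf}
Let $a\in\pi_n\sB(H)$ be in the kernel of $\rho_H$. We must show that $a$ is trivial. Let $G$ be a group containing $H$, and let $b$ be the image of $a$ in $\pi_n\sB(G)$. Anchor $F=(\ul{BG})^H$ at its base point. The diagonal gives a morphism
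$$u:\ul{BG}\times\ul{BH}\longrightarrow F\q H.$$
By Lemma \ref{lframe} we have $\pi_k((F\q H)^\natural)=K_k\rtimes S_k$, where $K_k=(\pi_k\sB(G))^H$ and $S_k$ is the image of $\pi_k\sB(H)$ under $Ru$. We choose base points so that $Ru$ induces the diagonal $\Delta:\pi_k\sB(G)\to K_k$. Let $a'\in S_n$ be the image of $a$. It is fixed by $\Delta(\pi_1\sB(G))$, since both come from the product $\sB(G)\times\sB(H)$.

The morphism $u$ factors through $\ul{B(G^H\rtimes H)}$, and all sections of $G^H\rtimes H\to H$ are conjugate. So the composites of $u$ with the maps induced by $h\mapsto(1,h)$ and $h\mapsto(h,h)$ are equal. It follows that $\Delta(b)a'$ lies in the $\pi_1$-orbit of $a'$. If $K_1$ fixes $a'$, this orbit lies in $S_n$, and then $b$ is trivial.

Suppose that $n=1$, and take $G=H$. The monodromy of $a$ is trivial, so $a'$ acts on $K_1$ as conjugation by some $k\in K_1$. As $k$ commutes with the diagonal, all its coordinates are central. Thus $a'$ commutes with $K_1$, and $a$ is trivial. We have proved that $\pi_1\sB(H)=Q(H)$ for all $H$.

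Suppose that $n\ge2$, and take for $G$ the symmetric group of an infinite set. Every element of $G$ is a commutator \cite{Or}. The same then holds for $Q(G)$ and for all its powers. The formula $d(k)=k\cdot a'-a'$ defines a crossed homomorphism $K_1\to K_n$ which vanishes on the diagonal. Fix $h\in H$. The subgroup $Q(G)^{H\setminus\{h\}}$ of $K_1$ acts trivially on the coordinate $h$ of $K_n$. On this perfect subgroup the coordinate $d_h$ is therefore a homomorphism to an abelian group, hence zero. This subgroup and the diagonal generate $K_1$, so $d_h=0$. Thus $K_1$ fixes $a'$, and $b=0$.

This means that the $H$-torsor on $LS^n$ classified by $a$ induces the trivial $G$-torsor. Such a torsor is a pullback of $\ul G\to\ul{G/H}$, which has a section. So it is trivial, and $a=0$.
\end{pf}

\subsection{The classification over a point}

The maps $BG\to BQ(G)\simeq\sB(G)$ are adjoint to morphisms
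$$\varepsilon_G:LBG\longrightarrow\ul{BG},$$
natural in $G$. By the uniqueness in Lemma \ref{lrho}, their formation is compatible with isomorphisms of functors $L$ and with passage to summands. In particular, $\varepsilon_{\mathbb Z}$ is null over a summand of $A$ only if that summand is discrete. Let $U_G\to LBG$ be the $G$-torsor classified by $\varepsilon_G$.

\begin{lem}\label{linv}
The morphism $A\to LBG$ has a lift $i:A\to U_G$ such that every $g\in G$ is congruent modulo $D(G)$ to some $k\in G(A)$ with $k\cdot i=i$.
\end{lem}

\begin{pf}
Let $N=\mathbb Z^G$ and $G^+=N\rtimes G$. Let $U\to LBG^+$ be the pullback of the $G$-torsor $\ul{BN}\to\ul{BG^+}$ along $\varepsilon_{G^+}$. By naturality of $\varepsilon$, it is also the pullback of $U_G$. For the same reason $LBN\to LBG^+$ has a lift $v:LBN\to U$ whose image in $\ul{BN}$ is $\varepsilon_N$. Let $i$ be the composite $A\to LBN\to U\to U_G$.

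The map $BN\to BG^+$ is invariant in $\cH$ under $g$. So $vL(g)=k\cdot v$ for some $k\in G(A)$, by (T2) and Lemma \ref{ldisc}. Restricting to $A$ gives $k\cdot i=i$. Projecting to $\ul{BN}$ gives $g\cdot\varepsilon_N=k\cdot\varepsilon_N$. Over the summand where $k$ has a value $s\neq g$, the morphism $\varepsilon_N$ is thus invariant under the non-trivial translation $g^{-1}s$. Composing with the inclusion and the projection of one coordinate of $N$, we find that $\varepsilon_{\mathbb Z}$ is null over this summand. So the summand is discrete, and $k\equiv g$.
\end{pf}

\begin{thm}\label{tpoint}
The object $A$ has a largest discrete summand. If it is empty, there is a unique natural isomorphism $LK\simeq A\times\ul K$ which is the identity for $K=*$.
\end{thm}

\begin{pf}
Apply Lemma \ref{linv} to the non-trivial element $g$ of $G=\mathbb Z/2$, and let $A'$ be the summand where $k=g$. Its complement is discrete. Over a discrete summand $B$ of $A'$ we have $U_G\simeq B\amalg B$, with $g$ exchanging the two copies. The equality $g\cdot i=i$ on $B$ then forces $B$ to be empty. This proves the first assertion.

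Assume now that $A=A'$. For every group $G$ we have $D(G)=1$, so the class of $i:A\to U_G$ is $G$-invariant. Let $r$ be the composite $U_G\to LBG\to A$, so that $ri=\mathrm{id}$. Put $W=U_G$. The two morphisms $\mathrm{id},\,ir:U_G\to W$ define two lifts $LBG\to W^G\q G$ of $\varepsilon_G$. As $i$ is invariant, both adjoints land in the component $(W^G\q G)^\natural$ given by the diagonal anchor $i$. They come from sections of the pullback of $p$ along $BG\to\sB(G)$. By Lemma \ref{lrho}, this fibration has fibre $(R_iW)^G$, with $G$ acting by translation. Its space of sections is connected by Lemma \ref{lshap}, so the two lifts are homotopic.

Pulling back the torsor $W^G$ along a homotopy gives an automorphism $\alpha$ of $U_G$ with $\mathrm{id}=ir\alpha$. Hence $i$ and $r$ are invertible. Now $r$ is the base change of $LBG\to A\times\ul{BG}$ along the cover $1\to\ul{BG}$, so this last morphism is invertible. Lemma \ref{lext} extends it to a natural isomorphism on $\cH$.

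An automorphism of $L$ which is the identity on $A$ preserves the projections $LBG\to A$ and the $\varepsilon_G$. It is therefore the identity on $\mathcal A$, and hence on $\cH$. This proves uniqueness.
\end{pf}

In particular, every natural isomorphism $A\times\ul K\simeq A'\times\ul K$ has the form $\alpha\times\mathrm{id}$.

\section{Left adjoints on locally constant stacks}

\subsection{Statement and first reductions}

\begin{thm}\label{main}
Let $Y$ be a space and $T$ a Segal topos.
\begin{enumerate}
\item Every left adjoint $L:\Ho(\Loc(Y))\to\Ho(T)$ has a unique decomposition $L=L'\amalg L''$, where $L''$ is a discrete left adjoint and $L'\simeq I_f$ for some $f:A\to\ul Y$.
\item The natural map from isomorphisms $f\simeq f'$ in $\Ho(T/\ul Y)$ to natural isomorphisms $I_f\simeq I_{f'}$ is bijective.
\end{enumerate}
\end{thm}

A left adjoint is the sum of its restrictions to the components of $Y$. So we assume that $Y$ is connected, and we fix $y\in Y$. For a space $K$, let $cK=Y\times K$, and let $y_!K$ be $K$ placed over $y$. Let $R$ be the right adjoint of $L$, and put $P=L(y_!*)$. Then $Ly_!$ is left adjoint to $W\mapsto(RW)_y$.

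By Lemma \ref{ldisc}, $R(1\amalg1)$ is a covering of $Y$ whose fibre is the set of summands of $P$. The monodromy acts through automorphisms of $Ly_!$, so it fixes the largest discrete summand. That summand therefore extends to a section of the covering, that is, to a summand of $L(1)$. Taking preimages gives $L=L'\amalg L''$. Both terms have right adjoints, by the construction of \S 3.1. The functor $L''$ is discrete, and $L'y_!$ has no non-empty discrete summand.

The functor $I_fy_!$ is of the form $K\mapsto P_f\times\ul K$, with $P_f$ covering the source of $f$. Hence $I_f$ has no non-empty discrete summand, and the decomposition in (1) is unique. From now on we assume that $L=L'$.

Theorem \ref{tpoint} now gives natural isomorphisms
$$L(y_!K)\simeq P\times\ul K,\qquad (RW)_y\simeq\Map(P,W).$$
Under them, each $\gamma\in\pi_1(Y,y)$ acts by composition with an automorphism of $P$. We denote this action by $\gamma^*$.

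\begin{lem}\label{lsigma}
There is a unique natural transformation $\sigma_Z:LZ\to\ul{|Z|}$ such that $\sigma_{y_!K}$ is the projection $P\times\ul K\to\ul K$.
\end{lem}

\begin{pf}
As $|\cdot|$ is left adjoint to $c$, it is equivalent to find a natural transformation $LcK\to\ul K$ restricting to the projection on $y_!K$. By Lemma \ref{lext} it suffices to do so on $\mathcal A$.

For $BG\in\mathcal A$, the inclusion of constants $BG\to\Map(P,\ul{BG})$ is rigid, because $G$ has trivial centralizer in $G(P)$. It is fixed by every $\gamma^*$. By (R2) it extends uniquely to $\eta_G:cBG\to R\ul{BG}$. Again by (R2), $\eta$ is natural for homomorphisms whose image has trivial centralizer. Every $\varphi:G\to G'$ between non-trivial centerless groups is a composite $G\to G*G'\to G'$ of two such homomorphisms.
\end{pf}

\subsection{Compatibility with coverings}

Let $V\in\Top/Y$ have total space $BG\in\mathcal A$. A \textit{marking} of $V$ is a morphism $y_!K\to V$, with $K$ connected, such that the image of $\pi_1K$ has trivial centralizer in $G$.

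\begin{lem}\label{lrigid}
Let $Z\to V$ be a morphism such that, for each component of $Z$, some marking factors through that component. Then $LZ\to LV\to\ul{BG}$ is rigid, and so is its adjoint $Z\to R\ul{BG}$.
\end{lem}

\begin{pf}
We may assume that $Z$ is connected. Both mapping spaces are $1$-truncated, and both morphisms become rigid on $y_!K$. So it suffices to see that restriction to $y_!K$ is injective on loops. For the adjoint, loops are sections of a local system of groups on the connected space $|Z|$, so this is clear.

For the first morphism, loops are automorphisms of a $G$-torsor on $LZ$. It is enough that $P\to LZ$ be a cover. If $\Omega$ is the subobject classifier of $T$, then $R\Omega$ has discrete fibre $\Map(P,\Omega)$. Hence $[LZ,\Omega]\to[P,\Omega]$ is injective, and the image of $P$ is all of $LZ$.
\end{pf}

\begin{prop}\label{pcover}
For every marking $y_!K\to V$, the morphism $P\times\ul K\to LV\times_{\ul{BG}}\ul K$ given by \emph{(R1)} is invertible.
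\end{prop}

\begin{pf}
Let $U\to LV$ be the $G$-torsor classified by $\sigma_V$. Base change to a point of $K$ turns our morphism into some $i:P\to U$. It suffices to prove that $i^*:[U,W]\to[P,W]$ is bijective for all $W$.

Put $F=(W\times\ul{S^1})^G$ and $F_0=(\ul{S^1})^G$. Pull back the tower
$$R(F\q G)\longrightarrow R(F_0\q G)\longrightarrow R\ul{BG}$$
along $\eta_G$, to obtain fibrations $\mathcal E\to\mathcal E_0$ over $Y\times BG$. Over $y$ we identify this tower with the one given by $\Map(P,-)$. The map of fibres at the base point is then the projection $\Map(P,F)\to\Map(P,F_0)$, with $G$ acting by translation.

By Lemma \ref{lrigid} and adjunction, the components of the space of sections of $\mathcal E$ over $V\to cBG$ are the classes $LV\to F\q G$ lying over $\sigma_V$. These are the classes $v:U\to W\times\ul{S^1}$. The value at the base point of the section attached to $v$ is the family of the morphisms $vgi$, for $g\in G$. Indeed, its restriction to $K$ is adjoint to $P\times\ul K\to LV\to F\q G$, and by rigidity this class determines the section over $K$.

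We now compute the monodromy of $\gamma\in\pi_1(Y,y)$. On $\Map(P,F)$ it lies over the map $\gamma^*$ of $\Map(P,F\q G)$. So on each component it equals $k\gamma^*$ for some $k\in G(P)$. The same holds for $F_0$. The base component of $\Map(P,F_0)$ is $C^G$, with $C=B(\mathbb Z(P))$, and $G(P)$ acts faithfully on it in $\cH$. On $C^G$, both the monodromy of $\gamma$ and $\gamma^*$ commute with $G$. There $k$ centralizes $G$, so $k=1$. Projecting to $C^G$ then shows that $k=1$ on every component of $\Map(P,W)^G\times C^G$.

Thus $(\Map(P,W)\times C)^G$ is the fibre of a subfibration of $\mathcal E$, whose restriction to $|V|=BG$ satisfies the hypothesis of Lemma \ref{lshap}. The components of its space of sections form the set $[U,W]\times N$, where $N$ consists of the classes $U\to\ul{S^1}$ which are null on every $gi$. Lemma \ref{lshap} says that $(v,n)\mapsto vi$ is a bijection from this set to $[P,W]$. Since $N$ is non-empty, $i^*$ is bijective.
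\end{pf}

\subsection{Proof of Theorem \ref{main}}

\textit{Step 1: $L$ preserves acyclic morphisms.} Let $Z$ be connected, and let $V\to Z$ be a presentation of its total space. Let $\Phi$ be its fibre at a point over $y$. Then $y_!\Phi\to V$ is a marking. The object $Z$ is the homotopy pushout of $y_!*\leftarrow y_!\Phi\to V$, since both are obtained from $V$ by acyclic maps with the same kernel on $\pi_1$. By (A2) this is a pushout in the homotopy category, so $L$ preserves it. The projection $P\times\ul\Phi\to P$ is acyclic. By (A2) again, $LZ$ is the homotopy pushout of
\begin{equation}\label{span}
P\longleftarrow P\times\ul\Phi\longrightarrow LV.
\end{equation}
So $LV\to LZ$ is acyclic. If $Z'\to Z$ is acyclic, a presentation of $Z'$ is also one of $Z$, and $LZ'\to LZ$ is acyclic by (A1). The non-connected case follows by sums.

\medskip
\textit{Step 2: the morphism $f$.} Put $A=L(1)$ and $f=\sigma_1:A\to\ul Y$. Call a morphism $LZ\to I_fZ$ \textit{admissible} if its components are $L(Z\to1)$ and $\sigma_Z$. Fix a presentation $B\to1$ of the final object, with $|B|=B\Gamma$, and let $e:LB\to A$ be its image.

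For this presentation, the diagram (\ref{span}) maps to $1\leftarrow\ul\Phi\to\ul{B\Gamma}$, whose pushout is $\ul Y$. Both squares are cartesian, by Proposition \ref{pcover}. The induced morphism $A\to\ul Y$ agrees with $f$ after composition with $e$, so it is $f$. Descent in $T$ now gives an admissible isomorphism $\tau:LB\to I_fB$.

Any other admissible morphism $LB\to I_fB$ differs from $\tau$ by a loop of $\Map(LB,\ul Y)$ at $fe$. As $e$ is acyclic, this loop comes from a loop at $f$, which induces an automorphism of $I_fB$. So every admissible morphism $LB\to I_fB$ is invertible.

\medskip
\textit{Step 3: a natural transformation.} For any $Z$, each component of $Z\times B$ receives the marking of $B$ by its fibre. By Lemma \ref{lrigid} and (R1), there is a unique morphism
$$\theta'_Z:L(Z\times B)\longrightarrow I_f(Z\times B)=I_fB\times_{\ul{B\Gamma}}\ul{|Z\times B|}$$
with components $\tau L(\mathrm{pr}_2)$ and $\sigma_{Z\times B}$. It is admissible, and it is natural in $Z$ by (R1). The morphism $L(\mathrm{pr}_1):L(Z\times B)\to LZ$ is acyclic by Step 1. By (A3) there is a unique $\theta_Z:LZ\to I_fZ$ with
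$$\theta_Z\,L(\mathrm{pr}_1)=I_f(\mathrm{pr}_1)\,\theta'_Z.$$
Cancelling $L(\mathrm{pr}_1)$ shows that $\theta_Z$ is admissible and natural in $Z$.

\medskip
\textit{Step 4: $\theta$ is invertible.} Naturality and admissibility give $\theta_{y_!K}=\theta_{y_!*}\times\mathrm{id}_{\ul K}$. For a marking $y_!K\to V$, Proposition \ref{pcover} and (R1) identify $\theta_{y_!K}$ with the base change of $\theta_V$ along the cover $\ul K\to\ul{|V|}$. Hence $\theta_V$ is invertible if and only if $\theta_{y_!*}$ is. By Step 2, $\theta_B$ is invertible. So $\theta$ is invertible on all $y_!K$ and on all $V$ which have a marking. Both functors preserve sums and the pushouts of Step 1, so $\theta$ is invertible everywhere. This proves (1).

\medskip
\textit{Step 5: isomorphisms.} Let $\beta:I_f\simeq I_{f'}$, where $f':A'\to\ul Y$. For $I_f$ and $I_{f'}$, the transformation $\sigma$ is the second projection. By Theorem \ref{tpoint} and the uniqueness in Lemma \ref{lsigma}, $\beta$ commutes with $\sigma$. So $\beta_B$ determines each $\beta_{Z\times B}$ by (R1), and then each $\beta_Z$ by acyclicity.

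Since $\sigma_B$ is rigid, $\beta_B$ amounts to a morphism $I_fB\to A'$ in $\Ho(T/\ul Y)$. Its underlying morphism is $\beta_1e$. By (A3) it comes from a unique morphism $A\to A'$ in $\Ho(T/\ul Y)$. This morphism lifts $\beta_1$, so it is invertible, and it is the only isomorphism inducing $\beta$. This proves (2). \hfill$\Box$

\section{Applications and counterexamples}

\subsection{The Galois correspondence for ordinary functors}

A \textit{Galois functor} $\Ho(\Loc(Y))\to\Ho(T)$ is a left adjoint which preserves the final object and has no non-empty discrete summand. If the final object of $T$ is connected, the last condition only says that the functor is not discrete.

\begin{cor}\label{cgal}
Every Galois functor is induced by the inverse image of a geometric morphism $T\to\Loc(Y)$, unique up to equivalence. The groupoid of Galois functors and natural isomorphisms is equivalent to the fundamental groupoid of $\mathbb H(T,Y)$.

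In particular, for spaces $X$ and $Y$, pullback gives a bijection from $[X,Y]$ to the isomorphism classes of Galois functors $\Ho(\Loc(Y))\to\Ho(\Loc(X))$.
\end{cor}

\begin{pf}
By Theorem \ref{main}, the Galois functors are the $I_f$ with $f:1\to\ul Y$. These $f$ span the fundamental groupoid of $\Map(1,\ul Y)=\mathbb H(T,Y)$ inside $\Ho(T/\ul Y)$. The morphism $Z\mapsto1\times_{\ul Y}\ul{|Z|}$ is left exact, so it is an inverse image. For $T=\Loc(X)$ we have $\mathbb H(T,Y)=\Map(X,Y)$, and $I_f$ is the pullback along $f$.
\end{pf}

\subsection{Homotopy shapes and moduli of objects}

The homotopy shape of $T$ is the morphism $H_T:K\mapsto\mathbb H(T,K)$ \cite[Definition 5.3.2]{TV}. The functor $\pi_0H_T$ is corepresented by a pro-object of $\cH$, the Artin--Mazur pro-homotopy type of $T$ (see \cite[\S 5.3]{TV} and \cite{Ho}). Let $T^{int}$ be the maximal Segal groupoid of $T$. For a diagram $D:Y\to T^{int}$, we write $I_D$ for the functor attached to $\mathrm{Colim}\,D\to\ul Y$.

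\begin{cor}\label{cshape}
Let $T'$ and $T$ be Segal topoi, and $\Psi:\Ho(T')\to\Ho(T)$ a left adjoint. Assume that none of the functors $K\mapsto\Psi(W\times\ul K)$ has a non-empty discrete summand. This holds if $\Psi$ is an equivalence.
\begin{enumerate}
\item There is a unique homotopy class $\psi:T'^{int}\to T^{int}$ such that $\Psi I_D\simeq I_{\psi D}$ for every diagram $D$ indexed by a space. In particular $\Psi(\mathrm{Colim}\,D)\simeq\mathrm{Colim}\,\psi D$.
\item If $\Psi$ preserves the final object, there is a unique natural isomorphism $\Psi\ul K\simeq\ul K$. So $\Psi$ induces a morphism from the Artin--Mazur pro-homotopy type of $T$ to that of $T'$.
\item If $\Psi$ is an equivalence, so is $\psi$, and $H_T$ and $H_{T'}$ induce isomorphic endofunctors of $\cH$.
\end{enumerate}
\end{cor}

\begin{pf}
The functors $K\mapsto W\times\ul K$ have no non-empty discrete summand, and equivalences of categories preserve this property.

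We have $I_D(y_!K)=D(y)\times\ul K$, so $\Psi I_D$ has no non-empty discrete summand. Theorem \ref{main} therefore gives a map $[Y,T'^{int}]\to[Y,T^{int}]$. It is natural in $Y$, since $I_Dg_!\simeq I_{Dg}$ for $g:Y'\to Y$. Each component of $T'^{int}$ is small, so the Yoneda lemma gives (1).

The isomorphism in (2) is Theorem \ref{tpoint}. It yields a natural map $\pi_0H_{T'}\to\pi_0H_T$, that is, a morphism of pro-objects. For (3), apply (1) to an inverse of $\Psi$. Finally, an equivalence which commutes with constant objects commutes with their right adjoint $\Map(1,-)$.
\end{pf}

Assertion (3) concerns $H_T$ on the homotopy category. We do not claim that $\Ho(T)$ determines it as a morphism of Segal categories.

\subsection{The limits of the theorem}

The target in Theorem \ref{main} cannot be an arbitrary presentable Segal category. For a field $k$, consider the functor from $\cH$ to the derived category of $k$ sending $K$ to $H_2(K;k)$, placed in degree zero. It is left adjoint to $W\mapsto K(H_0W,2)$. It vanishes on the point but not on $S^2$, which no sum of a discrete functor and a colimit preserving one can do.

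Nor can the source be an arbitrary Segal topos.

\begin{prop}\label{pcounter}
Let $T'$ be the Segal topos of pre-stacks on $\omega_2^{op}$. There are two inequivalent morphisms $T'\to\Top$, preserving colimits and the final object, which induce isomorphic functors on homotopy categories.
\end{prop}

\begin{pf}
The colimit preserving morphisms $\Lambda_D:T'\to\Top$ correspond to the diagrams $D:\omega_2^{op}\to\Top$, and $\Lambda_D(1)=D(0)$. Suppose that the transition maps of $D$ are acyclic. Every object of $T'$ is a sum of objects $Z$ with $\mathrm{Colim}\,Z$ connected. For such a $Z$, let $\alpha$ be least with $Z(\alpha)$ non-empty. We claim that the natural map
$$\Lambda_D(Z)\longrightarrow\mathrm{Colim}\,Z\times D(\alpha)$$
is an equivalence. It is the colimit of the acyclic maps $D(\beta)\to D(\alpha)$ over the category of elements of $Z$. In a compatible family of maps out of the $D(\beta)$, the property of factoring through $D(\alpha)$ passes both ways along each transition map, as these are acyclic. The category of elements is connected and has an object with $\beta=\alpha$. So every family factors, which proves the claim. It follows that $\Ho(\Lambda_D)$ depends only on the diagram induced by $D$ in $\cH$.

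For a group $C$, let $C^{(\alpha)}$ be the group of finitely supported functions $\alpha\to C$. These form an inverse system under restriction. For a large enough free abelian group $C$ we have $\lim^2C^{(\alpha)}\neq0$ (compare \cite{Be}). Indeed, the cohomological dimension of $\omega_2$ is $3$ \cite{Mi}, so $\lim^3$ is right exact and non-zero. Every inverse system is a quotient of one of the systems $\ker(C^{(\omega_2)}\to C^{(\alpha)})$, so $\lim^3$ is non-zero on one of these. Constant systems have no higher limits, and the assertion follows from the long exact sequence.

Choose an acyclic map $u:BG\to K(C,2)$, represented by a normalized cocycle. It induces compatible maps $BG^{(\alpha)}\to K(C^{(\alpha)},2)$. For a point $\xi$ of the homotopy limit of the targets, let $D_\xi(\alpha)$ be the fibre over $\xi_\alpha$. Then $D_\xi(0)=*$. The fibres of the transition maps are filtered colimits of finite powers of the fibre of $u$, so the transition maps are acyclic. Since the spaces $K(C^{(\alpha)},2)$ are simply connected, all the $D_\xi$ induce isomorphic diagrams in $\cH$.

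The homotopy limit of $D_0$ is non-empty. It remains to show that this fails for $D_\xi$ when the class of $\xi$ in $\lim^2C^{(\alpha)}$ is non-zero. A point of that homotopy limit gives elements $g_{\alpha\beta}\in G^{(\alpha)}$, for $\alpha\le\beta$, with $g_{\alpha\beta}\,g_{\beta\gamma}|_\alpha=g_{\alpha\gamma}$. The class of $\xi$ is then that of the cocycle $u(g_{\alpha\beta},g_{\beta\gamma}|_\alpha)$, computed coordinatewise. Define $b_\alpha\in G^\alpha$ by $b_\alpha(\delta)=g_{\delta+1,\alpha}(\delta)$, so that $b_\alpha g_{\alpha\beta}=b_\beta|_\alpha$. The cochain $u(b_\alpha,g_{\alpha\beta})$ has finite support because $u$ is normalized. By the cocycle identity for $u$, its coboundary is the cocycle above. Hence the class of $\xi$ is zero.
\end{pf}

\begin{thebibliography}{NRS}

\bibitem[Be]{Be} J. Bergfalk, \textit{The first omega alephs: from simplices to trees of trees to higher walks}, Adv. Math. \textbf{393} (2021).

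\bibitem[Ci]{Ci} D.-C. Cisinski, \textit{Propri\'et\'es universelles et extensions de Kan d\'eriv\'ees}, Theory Appl. Categ. \textbf{20} (2008).

\bibitem[Du]{Du} D. Dugger, \textit{Universal homotopy theories}, Adv. Math. \textbf{164} (2001).

\bibitem[DV]{DV} E. Dyer, A. T. Vasquez, \textit{Some small aspherical spaces}, J. Austral. Math. Soc. \textbf{16} (1973).

\bibitem[Ei]{Ei} S. Eilenberg, \textit{Abstract description of some basic functors}, J. Indian Math. Soc. \textbf{24} (1960).

\bibitem[HH]{HH} J.-C. Hausmann, D. Husemoller, \textit{Acyclic maps}, Enseign. Math. \textbf{25} (1979).

\bibitem[He]{He} A. Heller, \textit{Homotopy theories}, Mem. Amer. Math. Soc. \textbf{383} (1988).

\bibitem[Ho]{Ho} M. Hoyois, \textit{Higher Galois theory}, J. Pure Appl. Algebra \textbf{222} (2018); arXiv:1506.07155.

\bibitem[KT]{KT} D. M. Kan, W. P. Thurston, \textit{Every connected space has the homology of a $K(\pi,1)$}, Topology \textbf{15} (1976).

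\bibitem[Lu]{Lu} J. Lurie, \textit{Higher topos theory}, Ann. of Math. Studies \textbf{170}, Princeton, 2009.

\bibitem[Mi]{Mi} B. Mitchell, \textit{The cohomological dimension of a directed set}, Canad. J. Math. \textbf{25} (1973).

\bibitem[NRS]{NRS} H. K. Nguyen, G. Raptis, C. Schrade, \textit{Adjoint functor theorems for $\infty$-categories}, J. London Math. Soc. \textbf{101} (2020); arXiv:1803.01664.

\bibitem[Or]{Or} O. Ore, \textit{Some remarks on commutators}, Proc. Amer. Math. Soc. \textbf{2} (1951).

\bibitem[Pr]{Pr} A. Prze\'zdziecki, \textit{An ``almost'' full embedding of the category of graphs into the category of groups}, Adv. Math. \textbf{225} (2010).

\bibitem[Ra]{Ra} G. Raptis, \textit{Some characterizations of acyclic maps}, J. Homotopy Relat. Struct. \textbf{14} (2019).

\bibitem[Sc]{Sc} S. Schwede, \textit{The stable homotopy category is rigid}, Ann. of Math. \textbf{166} (2007).

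\bibitem[Sh]{Sh} M. Shulman, \textit{Parametrized spaces model locally constant homotopy sheaves}, Topology Appl. \textbf{155} (2008); arXiv:0706.2874.

\bibitem[Ta]{Ta} W. Taylor, \textit{Varieties obeying homotopy laws}, Canad. J. Math. \textbf{29} (1977).

\bibitem[To]{To} B. To\"en, \textit{Vers une interpr\'etation galoisienne de la th\'eorie de l'homotopie}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. \textbf{43} (2002).

\bibitem[TV]{TV} B. To\"en, G. Vezzosi, \textit{Segal topoi and stacks over Segal categories}, arXiv:math/0212330.

\bibitem[Wa]{Wa} C. E. Watts, \textit{Intrinsic characterizations of some additive functors}, Proc. Amer. Math. Soc. \textbf{11} (1960).

\end{thebibliography}
\end{document}
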